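\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}

\title{Singular Limits of Power Mean Curvature Flows without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the level-set flow by the power $\alpha$ of the mean curvature converges as $\alpha\to\infty$, in every dimension and for every continuous, compactly supported initial datum. The limit was previously identified for data with convex level sets, where it solves an obstacle problem. In general it is given by a rate-independent evolution, which we characterize uniquely and construct by alternating two obstacle problems. The rate of convergence is $\log\alpha/\alpha$, and it is optimal. For $\alpha\to0$ we obtain the optimal rate $\alpha\log(1/\alpha)$ and a minimizing movements scheme for the limit flow.
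\end{abstract}

\maketitle

\section{Introduction}

This paper determines the limit of the flow by a power of the mean curvature as the exponent tends to infinity, with no convexity assumption on the initial datum. Given $N\ge2$ and $\alpha>0$, the flow moves sets $E_t\subset\R^N$ with outer normal velocity
\begin{equation}\label{law}
V=-G_\alpha(\kappa),\qquad G_\alpha(s)=|s|^{\alpha-1}s .
\end{equation}
Here $\kappa$ is the average of the principal curvatures of $\partial E_t$; using their sum only replaces $t$ by $(N-1)^\alpha t$. We denote by $u_\alpha$ the level-set solution of \eqref{law} with initial datum $u_0$, which exists for all times \cite{Goto,IS,Giga}.

The flows \eqref{law} have been used to prove isoperimetric inequalities \cite{Sch}, and their behaviour on embedded plane curves has recently been settled \cite{ACL}. Extreme exponents are of interest in image processing, see \cite{Cao}. For large $\alpha$, the parts of $\partial E_t$ with $|\kappa|>1$ move very fast and the others hardly move. One thus expects an instantaneous collapse onto a set of bounded mean curvature, and the problem is to decide whether a definite set is selected, and which one. Liu and Yamada \cite{LY} solved this problem for Lipschitz, coercive data with convex level sets: the limit is the minimal supersolution of an obstacle problem for the $1$-Laplacian. See \cite{Liu1} for a one-dimensional analogue, again for convex data. To our knowledge, neither the existence nor the form of the limit was known for general data.

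Convexity forces all the motion to go in one direction. Without it, retreating and advancing fronts compete for the same region, and the outcome depends on which one starts first. Removing the parts that are too convex and filling the parts that are too concave are operations that do not commute (Example \ref{ex:order}), so the limit has to keep track of the history of the collapse.

We describe this history by using as a clock the radius of the ball that vanishes at time $t$,
\[
r_\alpha(t)=\big((1+\alpha)t\big)^{1/(1+\alpha)} .
\]
In Theorem \ref{thm:U} we show that there is exactly one family of functions $U(r)$, with $U(0)=u_0$, whose level sets satisfy $|\kappa|\le1/r$ and change no more than this constraint requires. It is a rate-independent evolution, in the general sense of \cite{MR}, and it is the limit of an explicit scheme that alternates an inner and an outer obstacle problem. Our main result, Theorem \ref{thm:main}, states that if $u_0$ vanishes outside $B_D$ and has modulus of continuity $\omega$, then
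\[
\sup_{t\ge0}\big\|u_\alpha(\cdot,t)-U(r_\alpha(t))\big\|_\infty\le2\,\omega\Big(64ND\,\frac{\log\alpha}{\alpha}\Big).
\]
In particular $u_\alpha(\cdot,t)\to U(1)$ for every $t>0$, and for this convergence the rate cannot be improved. For convex level sets, $U(1)$ reduces to the solution of a single obstacle problem, as in \cite{LY}.

The proof rests on two facts. First, the $\e$-neighbourhood of a set with $\kappa\le1/r$ satisfies $\kappa\le1/(r+\e)$. This gain in the threshold replaces strict monotonicity of the limiting velocity law. Second, a collapse can sweep a whole region at once, so that $U$ and $u_\alpha$ cannot be compared through their velocities. We show by a pigeonhole argument that every collapse is over in a time which is exponentially short on the scale of the clock. The idea of resolving an instantaneous collapse by a change of time goes back to the work of Evans, Feldman and Gariepy on sandpiles \cite{EFG}, and is used in \cite{Liu1} and related works of Liu. Our scheme is modelled on the alternating sequential filters of mathematical morphology \cite{Serra}. The weak curvature bounds we use are close to those of White \cite{White}, and the avoidance arguments are in the tradition of \cite{Ilm}.

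The same tools apply as $\alpha\to0$, where the formal limit is $V=-\operatorname{sgn}\kappa$. Liu \cite{Liu0} introduced viscosity solutions for this equation and derived convergence from a comparison principle. We give an independent treatment, again without convexity. What we add is the optimal rate $\alpha\log(1/\alpha)$ (Theorem \ref{thm:zero}) and a variational construction of the limit (Theorem \ref{thm:mm}). The latter is a degenerate endpoint of the schemes with nonlinear dissipation of Bellettini--Kholmatov \cite{BK} and De Gennaro \cite{DG}, which extend \cite{ATW} to continuous nonlinear velocity laws.

Some questions remain. We do not treat level sets with noncompact boundary, or nonlocal curvatures. We also do not know whether the logarithm is needed in the uniform estimate above, as opposed to the estimate at a fixed time.

Section \ref{s:scheme} contains the preliminaries and the construction of $U$. The main result is proved in Section \ref{s:main}, and Section \ref{s:zero} deals with small exponents.

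\section{The alternating obstacle scheme}\label{s:scheme}

\subsection{Preliminaries}
We write $B_\rho(x)$ for open balls, and $B_\rho=B_\rho(0)$. We fix $D>0$ and let $\X$ be the space of continuous functions on $\R^N$ that vanish outside $B_D$. Throughout, $u_0\in\X$ and $\omega$ is a continuous, nondecreasing modulus of continuity for $u_0$. Where $\nabla\varphi\ne0$ we set
\[
\kappa[\varphi]=-\frac1{N-1}\operatorname{div}\frac{\nabla\varphi}{|\nabla\varphi|},
\]
which is the mean curvature of the superlevel sets of $\varphi$. The level-set formulation of \eqref{law} is
\begin{equation}\label{pde}
\partial_tu+|\nabla u|\,G_\alpha(\kappa[u])=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
We use the following standard facts \cite{Goto,IS}, \cite[Chapters 3--5]{Giga}. For continuous data that are constant outside a compact set, \eqref{pde} has a unique continuous viscosity solution $u_\alpha$ in the same class. The comparison principle holds, $-u_\alpha$ is the solution with datum $-u_0$, and the indicator function of each set $\{u_\alpha\ge c\}$ is a subsolution. The solution with radial datum $f(|x|)$ is
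\begin{equation}\label{radial}
f\Big(\big(|x|^{1+\alpha}+r_\alpha(t)^{1+\alpha}\big)^{1/(1+\alpha)}\Big).
\end{equation}
By comparison with \eqref{radial}, $u_\alpha(\cdot,t)$ belongs to $\X$ and vanishes identically once $r_\alpha(t)\ge D$. Moreover, for $s<t$,
\begin{equation}\label{speed}
\pm u_\alpha(x,t)\le\max\{\pm u_\alpha(y,s):|y-x|\le r_\alpha(t-s)\}.
\end{equation}
Coercive data, as in \cite{LY}, reduce to our setting by truncating and subtracting a constant.

\begin{definition}
A \emph{test} for a closed set $K\subset\R^N$ at $x\in K$ is a $C^2$ function $\varphi$ with $\varphi(x)=0$, $\nabla\varphi(x)\neq0$ and $\varphi\ge0$ on $K$ near $x$. For $r\ge0$, we call $K$ \emph{$r$-thick} if $r\,\kappa[\varphi](x)\le1$ for all tests at all points. A continuous function $v$ is \emph{$r$-thick} if all the sets $\{v\ge c\}$ are.
\end{definition}

Every closed set is $0$-thick, and an $r$-thick set is $r'$-thick for $r'\le r$. The \emph{upper limit} of a sequence of sets $K_j$ is the set of cluster points of sequences $x_j\in K_j$.

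\begin{lemma}\label{lem:thick}
\begin{enumerate}
\item[(i)] The closure of a union of $r$-thick sets is $r$-thick. So is the upper limit of $r_j$-thick sets, if $r_j\to r$.
\item[(ii)] If $K$ is $r$-thick and $\e>0$, then $K+\overline B_\e$ is $(r+\e)$-thick.
\item[(iii)] The complement of an open convex set is $r$-thick for every $r$. A nonempty compact subset of $B_D$ is not $D$-thick.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi$ be a test for the limit set at $x$, made strict by adding $|\cdot-x|^4$. Choose sets $K_j$ of the family and points of $K_j$ converging to $x$. The minimum points $y_j$ of $\varphi$ on $K_j\cap\overline B_\delta(x)$ converge to $x$ if $\delta$ is small. Then $\varphi-\varphi(y_j)$ is a test for $K_j$ at $y_j$, and we pass to the limit.

(ii) Let $\varphi$ be a test for $K+\overline B_\e$ at $x\in\overline B_\e(x_0)$, with $x_0\in K$, and let $\nu=-\nabla\varphi(x)/|\nabla\varphi(x)|$. Since $\varphi$ is also a test for this ball, $x=x_0+\e\nu$ and $\kappa[\varphi](x)\le1/\e$. This settles the case $r=0$.

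If $r>0$, place the origin at $x_0-r\nu$. Near $x$, the zero set of $\varphi$ is a radial graph $|z|=r+\e+g(z/|z|)$ with $g(\nu)=0$ and $\nabla g(\nu)=0$. The function $z\mapsto\varphi(z+\e z/|z|)$ is a test for $K$ at $x_0$, and its zero set is $|z|=r+g(z/|z|)$. With $b=-\Delta_{S^{N-1}}g(\nu)/(N-1)$, the mean curvatures of the two graphs are
\[
\frac1{r+\e}+\frac b{(r+\e)^2}\qquad\text{and}\qquad\frac1r+\frac b{r^2}.
\]
The second is at most $1/r$. Hence $b\le0$, and the first is at most $1/(r+\e)$.

(iii) The first set is a union of half-spaces. The second is touched from outside by a ball of radius less than $D$.
\end{proof}

Put $v^\e(x)=\max_{\overline B_\e(x)}v$. By (ii), $v^\e$ is $(r+\e)$-thick whenever $v$ is $r$-thick. By (i), a uniform limit of $r_j$-thick functions $v_j$ is $r$-thick if $r_j\to r$. Indeed, $\{v\ge c\}$ is the upper limit of the sets $\{v_j\ge c-\|v_j-v\|_\infty\}$.

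\subsection{The scheme}
By Lemma \ref{lem:thick}(i), every closed set has a largest $r$-thick subset. For $v$ bounded and uniformly continuous we define the \emph{opening} $O_rv$ and the \emph{closing} $C_rv$ by
\[
\{O_rv\ge c\}=\text{the largest $r$-thick subset of }\{v\ge c\},\qquad C_rv=-O_r(-v).
\]
This is consistent, because decreasing intersections of $r$-thick sets are $r$-thick. Thus $O_rv$ is the largest $r$-thick function below the obstacle $v$. Both operators are monotone and commute with translations and with the addition of constants. Hence they are nonexpansive in the uniform norm and preserve moduli of continuity. They map $\X$ into itself by Lemma \ref{lem:thick}(iii).

\begin{lemma}\label{lem:perron}
Let $r,\rho\ge0$. If $-v$ is $\rho$-thick, then so is $-O_rv$.
\end{lemma}

\begin{proof}
Let $w=O_rv$, and suppose that $\varphi$ is a test for $\{w\le c\}$ at $x$ with $\rho\,\kappa[\varphi](x)>1$. If $v(x)\le c$, then $\varphi$ is a test for the smaller set $\{v\le c\}$, which is impossible. Hence $v(x)>c$.

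Add $|\cdot-x|^4$ to $\varphi$. Choose $\delta$ so small that on $\overline B_\delta(x)$ we have $v>c$, $\nabla\varphi\ne0$ and $\kappa[\varphi]>0$, and $\varphi\ge|\cdot-x|^4$ wherever $w\le c$. Let $Z=\{\varphi\le\delta^4/2\}\cap\overline B_\delta(x)$. By compactness there is $c'>c$ such that $v\ge c'$ on $Z$ and $w\ge c'$ on $Z\cap\partial B_\delta(x)$.

The set $K=\{w\ge c'\}\cup Z$ is $r$-thick. Indeed, a test for $K$ is either a test for $\{w\ge c'\}$, or a test for $Z$ at a point of $B_\delta(x)$, where $\partial Z$ has negative mean curvature. Since $K\subset\{v\ge c'\}$ and $x\in K$, we get $w(x)\ge c'$, a contradiction.
\end{proof}

\begin{definition}\label{def:qs}
A \emph{quasistatic evolution} of $u_0$ is a family $U(r)\in\X$, $r\ge0$, with $U(0)=u_0$ and the following properties:
\begin{enumerate}
\item[(S)] $U(r)$ and $-U(r)$ are $r$-thick for every $r$;
\item[(M)] $O_{r'}U(r)\le U(r')\le C_{r'}U(r)$ whenever $r\le r'$.
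\end{enumerate}
\end{definition}

Condition (S) is the bound $|\kappa|\le1/r$. Condition (M) says that any part of a level set, or of its complement, that can bear the new bound is left in place.

Given $0=r_0<r_1<\cdots\to\infty$ with $r_{k+1}-r_k\le h$, an \emph{alternating scheme of mesh $h$} is defined by $v_0=u_0$ and
\[
v_k=O_{r_k}C_{r_k}v_{k-1}\qquad\text{or}\qquad v_k=C_{r_k}O_{r_k}v_{k-1},
\]
where the order is chosen freely at each step. We set $v(r)=v_k$ for $r\in[r_k,r_{k+1})$.

\begin{lemma}\label{lem:comp}
Let $h\ge0$, and let $U,W$ be families in $\X$ that start from $u_0$ and satisfy {\rm(M)}. Assume that $\pm U(r)$ and $\pm W(r)$ are $(r-h)_+$-thick for every $r$. Then $\|U(r)-W(r)\|_\infty\le\omega(h)$ for every $r$.
\end{lemma}

\begin{proof}
Fix $\e>h$ and put $\widetilde W=W+\omega(\e)$. We claim that $U(r)^\e\le\widetilde W(r)$ for all $r$. This holds for $r=0$. Assume it for some $r$, and let $r\le r'\le r+\e-h$.

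The assumption is equivalent to $(-\widetilde W(r))^\e\le-U(r)$, and the left-hand side is $r'$-thick. Therefore, by (M),
\[
(-\widetilde W(r))^\e\le O_{r'}(-U(r))\le-U(r'),
\]
that is, $U(r')^\e\le\widetilde W(r)$. Now $U(r')^\e$ is $r'$-thick as well, so
\[
U(r')^\e\le O_{r'}\widetilde W(r)\le\widetilde W(r').
\]
The claim follows by induction. We conclude by letting $\e\downarrow h$ and exchanging $U$ and $W$.
\end{proof}

\begin{theorem}\label{thm:U}
Every $u_0\in\X$ has exactly one quasistatic evolution $U$. Moreover:
\begin{enumerate}
\item[(i)] every alternating scheme of mesh $h$ satisfies $\sup_r\|v(r)-U(r)\|_\infty\le\omega(h)$;
\item[(ii)] $U$ has modulus of continuity $\omega$ separately in $x$ and in $r$, and $U(r)=0$ for $r\ge D$;
\item[(iii)] if $-u_0$ is $\rho$-thick for every $\rho$, in particular if all the sets $\{u_0>c\}$ are convex, then $U(r)=O_ru_0$.
\end{enumerate}
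\end{theorem}

\begin{proof}
Uniqueness is Lemma \ref{lem:comp} with $h=0$.

Consider an alternating scheme. By Lemma \ref{lem:perron} and its counterpart for $C_r$, the functions $\pm v_k$ are $r_k$-thick. Hence $\pm v(r)$ are $(r-h)_+$-thick. If $w$ is $r'$-thick and $r_j\le r'$, then $w\le f$ implies both $w\le O_{r_j}f$ and $w\le C_{r_j}f$. Taking $w=O_{r'}v(r)$ gives $O_{r'}v(r)\le v(r')$, and the other half of (M) is symmetric.

By Lemma \ref{lem:comp}, the schemes converge uniformly as $h\to0$. The limit $U$ satisfies (S) and (M), and has modulus $\omega$ in $x$. The same lemma gives (i).

For $s>0$, the function $U(r)^s-\omega(s)$ is $(r+s)$-thick and lies below $U(r)$. By (M) it lies below $U(r+s)$, so $U(r+s)\ge U(r)-\omega(s)$. The opposite bound is symmetric. The vanishing of $U(r)$ for $r\ge D$ follows from (S) and Lemma \ref{lem:thick}(iii).

In case (iii), the family $O_ru_0$ satisfies (S) by Lemma \ref{lem:perron}. It satisfies (M) because $O_{r'}O_r=O_{r'}$ for $r\le r'$.
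\end{proof}

By uniqueness, $-U$ is the quasistatic evolution of $-u_0$. If $U(r)$ were given for all data by $O_rC_r$, or by $C_rO_r$, these two operators would therefore coincide. They do not.

\begin{example}\label{ex:order}
In the plane, let $S=\{0.9<|x|<1.5\}\setminus\{x_1\ge0,\ |x_2|\le0.1\}$ and $v=\dist(\cdot,\R^2\setminus S)$. We show that $C_1O_1v=0$, whereas $O_1C_1v>0$ on $\overline B_1$.

The polar angle $\vartheta\in(0,2\pi)$ is smooth on $S$. Write the upper half of $\partial B_{1/2}((1.2,0))$ as $\vartheta=f(|x|)$. If $K\subset S$ is compact and nonempty, a rotated copy of this circle provides a test for $K$ at a maximum point of $\vartheta-f(|x|)$. Its curvature is $2$, so $K$ is not $1$-thick. Hence $O_1v=0$.

Next, let $K$ be a $1$-thick subset of $\{v\le0.01\}$, and let $Z=\overline B_{0.91}\cup([0,1.4]\times[-0.11,0.11])$. The function $x_1+(0.95^2-x_2^2)^{1/2}$ can attain its minimum over $K\cap Z$ only where $x_1=1.4$. At any other point it would provide a test for $K$ with curvature $1/0.95$. It follows that $x_1\ge1.39$ on $K\cap Z$, so $K$ misses $\overline B_1$. Thus $C_1v>0.01$ on the $1$-thick set $\overline B_1$, and $O_1C_1v\ge0.01$ there.
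\end{example}

\section{Main result}\label{s:main}

\begin{theorem}\label{thm:main}
Let $u_0\in\X$ and let $U$ be its quasistatic evolution. For every $\alpha\ge2$,
\begin{equation}\label{est}
\sup_{t\ge0}\big\|u_\alpha(\cdot,t)-U(r_\alpha(t))\big\|_\infty\le2\,\omega\Big(64ND\,\frac{\log\alpha}\alpha\Big).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:main}
As $\alpha\to\infty$, $u_\alpha\to U(1)$ uniformly on $\R^N\times[t_0,t_1]$, whenever $0<t_0<t_1<\infty$. If $u_0$ is Lipschitz, the error is $O(\log\alpha/\alpha)$, and this order is optimal.
\end{corollary}

\begin{proof}
On $[t_0,t_1]$ we have $r_\alpha(t)=1+O(\log\alpha/\alpha)$, so it suffices to combine \eqref{est} with Theorem \ref{thm:U}(ii). For $u_0=(2-|x|)_+$, formula \eqref{radial} gives $U(r)=(2-\max\{|x|,r\})_+$. The error at $(x,t)=(0,1)$ is then $r_\alpha(1)-1\ge\log(1+\alpha)/(1+\alpha)$.
\end{proof}

\subsection{Proof of the main result}
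We work with one level set at a time. A \emph{law} is a nondecreasing, lower semicontinuous function $G:\R\to(-\infty,+\infty]$. The time slices of a space-time set $E$ are denoted by $E_t$.

\begin{definition}\label{def:sub}
A closed set $E\subset\R^N\times[t_0,t_1]$ is a \emph{$G$-subflow} if the following holds at each $(x,t)\in E$ with $t>t_0$.
\begin{enumerate}
\item[(a)] Let $\varphi\in C^2$ satisfy $\varphi(x,t)=0$ and $\nabla\varphi(x,t)\ne0$, and let $\varphi\ge0$ at all points $(y,s)\in E$ near $(x,t)$ with $s\le t$. Then
\[
\partial_t\varphi+|\nabla\varphi|\,G(\kappa[\varphi])\le0\quad\text{at }(x,t).
\]
\item[(b)] $\dist(x,E_s)\to0$ as $s\uparrow t$.
\end{enumerate}
The same definition applies on $[t_0,\infty)$.
\end{definition}

If (b) holds, it is enough to check (a) for functions that are nonnegative on $E$ in a full neighbourhood of $(x,t)$. To see this, minimize
\[
\varphi(y,s)+|y-x|^4+(s-t)^2+\frac{\delta}{t-s}
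\]
over the points of $E$ near $(x,t)$ with $s<t$. By (b), the minimum points tend to $(x,t)$ as $\delta\to0$, and the last term has positive time derivative.

In view of \eqref{speed}, all the sets $\{\pm u_\alpha\ge c\}$ are therefore $G_\alpha$-subflows. Also, if $K$ is $r$-thick, then $K\times[t_0,t_1]$ is a subflow for the law that equals $0$ on $\{s:rs\le1\}$ and $+\infty$ elsewhere.

The next lemma describes two subflows that approach each other. The parameter $a$ will only be used in Section \ref{s:zero}.

\begin{lemma}\label{lem:contact}
Let $E$ be a compact $G$-subflow and $F$ a $\widetilde G$-subflow on $[t_0,t_1]$. Let $a\in[0,\frac12]$, and if $a>0$ assume that $E_t\subset\overline B_1$ for all $t$. Set
\[
\Psi(x,y)=|x-y|-\tfrac a2|x|^2,\qquad\delta(t)=\inf_{E_t\times F_t}\Psi .
\]
Suppose that $d>0$, $\gamma\ge0$ and $\delta(t_1)<d\le\delta(t_0)-\gamma(t_1-t_0)$. Then for every $\e>0$ there are $\mu\in[1-a,1+a]$ and $\kappa_1,\kappa_2\in\R$ such that
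\begin{equation}\label{c1}
\mu\,G(\kappa_1)+\widetilde G(\kappa_2)\le-\gamma
\end{equation}
and, for all $\xi,\zeta\in\R$,
\begin{equation}\label{c2}
\mu\kappa_1\xi^2+\kappa_2\zeta^2\ge a\xi^2-\frac{(|\xi-\zeta|+a^2|\xi|)^2}{d}-\e(\xi^2+\zeta^2).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: a contact point.} The function $\delta$ is lower semicontinuous, and by (b) it is continuous from the left. Choose $d'<d$ close to $d$, with $d'>\max\{\delta(t_1),0\}$. Let $\bar t$ be the first time at which $\delta(t)-\gamma(t_1-t)\le d'$. Then $\bar t>t_0$, and equality holds at $\bar t$. Hence the minimum of $\Psi(x,y)+\gamma t$ over $x\in E_t$, $y\in F_t$, $t\le\bar t$ is attained only for $t=\bar t$, at points with $|x-y|\ge d'$.

Now minimize
\[
\Psi(x,y)+\gamma t+j(t-s)^2
\]
over $(x,t)\in E$ and $(y,s)\in F$ with $t,s\le\bar t$. As $j\to\infty$, the minimum points accumulate at those of the previous problem. We fix a large $j$ and a minimum point. Then $t,s>t_0$, and $\ell=|x-y|$ exceeds $d$ minus an error that we may take as small as we wish.

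\textbf{Step 2: the inequalities.} Let $e=(y-x)/\ell$ and let $\Pi$ be the orthogonal projection onto $e^\perp$. Put $p=\nabla_x\Psi=-e-ax$ and $\mu=|p|$, and note that $\nabla_y\Psi=e$.

Apply the theorem on sums \cite[Theorem 3.2]{CIL} to the zero functions on the locally compact sets $E\cap\{t\le\bar t\}$ and $F\cap\{s\le\bar t\}$. For any $\e'>0$ it gives limiting superjets whose spatial Hessians $X,Y$ satisfy
\begin{equation}\label{sums}
Xv\cdot v+Yw\cdot w\le\frac{|\Pi(v-w)|^2}{\ell}-a|v|^2+\e'(|v|^2+|w|^2)
\end{equation}
for all $v,w\in\R^N$. After adding a small quadratic term, each superjet of the zero function on these sets defines a function as in (a). Since laws are lower semicontinuous, (a) extends to limiting superjets. With
\[
\kappa_1=-\frac{\operatorname{tr}(X|_{p^\perp})}{(N-1)\mu},\qquad\kappa_2=-\frac{\operatorname{tr}(Y|_{e^\perp})}{N-1},
\]
we obtain
\[
\gamma+2j(t-s)+\mu G(\kappa_1)\le0,\qquad-2j(t-s)+\widetilde G(\kappa_2)\le0 .
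\]
The sum of these inequalities is \eqref{c1}.

The angle $\vartheta$ between $p$ and $-e$ is acute and satisfies $\sin\vartheta\le a$, so $1-\cos\vartheta\le a^2$. Choose orthonormal bases $(v_i)$ of $p^\perp$ and $(w_i)$ of $e^\perp$ with $\Pi v_1=\cos\vartheta\,w_1$ and $v_i=w_i$ for $i\ge2$. Evaluate \eqref{sums} at $(\xi v_i,\zeta w_i)$ and average over $i$. This gives \eqref{c2} with $\ell,\e'$ in place of $d,\e$. By Step 1, we may replace $\ell$ with $d$ at the cost of an arbitrarily small increase of $\e'$.
\end{proof}

We deduce that a subflow can approach a thick set only slowly.

\begin{lemma}\label{lem:slow}
Let $E$ be a $G_\alpha$-subflow on $[t_0,t_1]$ and let $K$ be $r$-thick, at least one of them being compact. Let $d>0$ and $\gamma>(r+d)^{-\alpha}$. If $\dist(E_{t_0},K)\ge d+\gamma(t_1-t_0)$, then $\dist(E_t,K)\ge d$ for all $t\in[t_0,t_1]$.
\end{lemma}

\begin{proof}
Suppose that the conclusion fails at time $t$. Apply Lemma \ref{lem:contact} on $[t_0,t]$, with $a=0$, to $E$ and the stationary subflow $K$. Call the two curvatures $\kappa_E$ and $\kappa_K$. By \eqref{c1}, $r\kappa_K\le1$ and $G_\alpha(\kappa_E)\le-\gamma$. Using \eqref{c2} with the weight $r+d$ for $E$ and $r$ for $K$, we get
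\[
\kappa_E(r+d)^2\ge-\kappa_Kr^2-d-2\e(r+d)^2\ge-(r+d)-2\e(r+d)^2 .
\]
Thus $\gamma\le((r+d)^{-1}+2\e)^\alpha$ for every $\e>0$, a contradiction.
\end{proof}

The following lemma bounds the duration of a collapse. The loss in $\eta$ is polynomial, so it almost disappears when the $\alpha$-th root is taken.

\begin{lemma}\label{lem:relax}
Let $E$ be a $G_\alpha$-subflow on $[t_0,t_0+T]$, whose slices all coincide outside $B_1$, and let $A=\bigcup_tE_t$. For every $\eta\in(0,1]$ there is a $\rho$-thick set $K$ such that
\[
E_{t_0+T}\subset K\subset A+\overline B_\eta,\qquad\rho=\Big(\frac{T\eta^{N-1}}{2\cdot4^N}\Big)^{1/\alpha}.
\]
\end{lemma}

\begin{proof}
Choose an integer $n$ with $(1+2/\eta)^N<n\le(4/\eta)^N$. Let $s_i=t_0+iT/n$ and $A_i=\bigcup_{t\ge s_i}E_t$. We claim that
\begin{equation}\label{pigeon}
A_i\subset A_{i+1}+B_\eta\quad\text{for some }i<n .
\end{equation}
Otherwise, for each $i<n$ we find $x_i\in A_i$ with $\dist(x_i,A_{i+1})\ge\eta$. These $n$ points lie in $B_1$. They are $\eta$-separated, because the sets $A_i$ decrease. Comparing volumes gives $n\le(1+2/\eta)^N$, which is false.

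Fix $i$ as in \eqref{pigeon}. Let $\sigma$ be a smooth function with $\sigma(s_i)=0$, $\sigma=\eta$ on $[s_{i+1},\infty)$ and $0\le\sigma'\le2\eta n/T$. The set
\[
K=\bigcup_{s_i\le t\le t_0+T}\big(E_t+\overline B_{\sigma(t)}\big)
\]
is closed and satisfies the required inclusions. By \eqref{pigeon}, $E_{s_i}$ lies in its interior.

Let $\varphi$ be a test for $K$ at $x$. Write $x=y+\sigma(t)e$ with $y\in E_t$ and $|e|\le1$. Since $x$ is not an interior point, $t>s_i$. The function $(z,s)\mapsto\varphi(z+\sigma(s)e)$ is then admissible in (a) at $(y,t)$. Therefore
\[
G_\alpha(\kappa[\varphi](x))\le-\sigma'(t)\,\frac{e\cdot\nabla\varphi(x)}{|\nabla\varphi(x)|}\le\frac{2\eta n}T\le\rho^{-\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The scalings $u_\alpha(Dx,D^{1+\alpha}t)$ and $U(Dr)(Dx)$ reduce the statement to $D=1$. Let $\tau(r)=r^{1+\alpha}/(1+\alpha)$ be the inverse of $r_\alpha$. Both $u_\alpha(\cdot,\tau(r))$ and $U(r)$ vanish for $r\ge1$, so we only consider $r\le1$.

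\textbf{Step 1: parameters.} Let $n=\lfloor\alpha/(8N\log\alpha)\rfloor$. If $n=0$, then \eqref{est} is trivial, since both functions take values in $[\min u_0,\max u_0]$, an interval of length at most $\omega(2)$. Otherwise put $h=1/n$, so that
\[
8N\,\frac{\log\alpha}\alpha\le h\le16N\,\frac{\log\alpha}\alpha .
\]
Since $\alpha\ge2$ and $1/\alpha\le h\le1$,
\begin{equation}\label{choice}
(1+h)^\alpha\ge e^{\alpha h/2}\ge\alpha^{4N}\ge2\cdot4^Nh^{1-2N}\ge h^{-1}.
\end{equation}

\textbf{Step 2: induction.} Fix $c\in\R$, let $c'=c-\omega(4h)$, and set
\[
E=\{u_\alpha\ge c\},\qquad L_k=\{U(kh)\ge c'\},\qquad d_k=4h-2kh^2 .
\]
Note that $d_k\ge2h$ for $k\le n$. We claim that
\begin{equation}\label{ind}
E_{\tau(kh)}+\overline B_{d_k}\subset L_k\qquad\text{for }k=0,\dots,n .
\end{equation}
For $k=0$ this follows from the choice of $c'$. Assume it for some $k<n$. Put $r=kh$, $I=[\tau(r),\tau(r+h)]$ and $T=|I|$, so that
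\[
hr^\alpha\le T<h(r+h)^\alpha .
\]

Let $K'$ be the closure of $\R^N\setminus L_k$. It is $r$-thick by (S) and Lemma \ref{lem:thick}(i), and $\dist(E_{\tau(r)},K')\ge d_k$. If $c>0$ then $E$ is compact, and if $c\le0$ then $K'$ is compact. With $d=d_k-h^2\ge2h$, we find from $r+h\le1$ and \eqref{choice} that
\[
T(r+d)^{-\alpha}<h\Big(\frac{r+h}{r+2h}\Big)^\alpha\le h(1+h)^{-\alpha}\le h^2 .
\]
Lemma \ref{lem:slow} with $\gamma=h^2/T$ then yields
\begin{equation}\label{A}
A+\overline B_{d_k-h^2}\subset L_k,\qquad\text{where }A=\bigcup_{t\in I}E_t .
\end{equation}

Next apply Lemma \ref{lem:relax} on $I$ with $\eta=h^2$. We obtain a $\rho$-thick set $K$ with $E_{\tau(r+h)}\subset K\subset A+\overline B_{h^2}$. By \eqref{choice},
\[
\rho\ge r\Big(\frac{h^{2N-1}}{2\cdot4^N}\Big)^{1/\alpha}\ge\frac r{1+h}\ge r-h .
\]
By \eqref{A}, the set $K+\overline B_{d_{k+1}}$ is contained in $L_k$. It is $(r+h)$-thick by Lemma \ref{lem:thick}(ii), since $d_{k+1}\ge2h$. Hence, by (M),
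\[
K+\overline B_{d_{k+1}}\subset\{O_{r+h}U(r)\ge c'\}\subset L_{k+1}.
\]
This proves \eqref{ind}.

\textbf{Step 3: conclusion.} Let $r\in[kh,(k+1)h]$ with $k<n$. Since \eqref{A} holds for every $c$, Theorem \ref{thm:U}(ii) gives
\[
u_\alpha(\cdot,\tau(r))\le U(kh)+\omega(4h)\le U(r)+2\omega(4h).
\]
The same argument applied to $-u_0$ gives the lower bound, and \eqref{est} follows.
\end{proof}

\section{The vanishing exponent limit}\label{s:zero}

\subsection{Setup}
Define the law $G_0$ by $G_0(s)=1$ for $s>0$ and $G_0(s)=-1$ for $s\le0$. Thus a $G_0$-subflow advances with speed at most one, and retreats with speed at least one where its mean curvature is positive.

\begin{definition}
A \emph{sign flow} of $u_0$ is a continuous function $u$ on $\R^N\times[0,\infty)$ such that $u(\cdot,0)=u_0$, $u(\cdot,t)\in\X$ for all $t$, and all the sets $\{\pm u\ge c\}$ are $G_0$-subflows.
\end{definition}

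\begin{theorem}\label{thm:zero}
Every $u_0\in\X$ has exactly one sign flow $u$. There is an absolute constant $C$ such that, for $0<\alpha\le\frac12$,
\[
\sup_{x\in\R^N,\ t\ge0}|u_\alpha(x,D^\alpha t)-u(x,t)|\le\omega\big(CD\,\alpha\log(1/\alpha)\big).
\]
For Lipschitz data the order $\alpha\log(1/\alpha)$ is optimal, in every dimension.
\end{theorem}

\subsection{Avoidance and convergence}
The law $G_0$ jumps at $\kappa=0$, and taking a neighbourhood does not change the curvature of a flat boundary. The necessary gain now comes from the concave term in $\Psi$.

\begin{proposition}\label{prop:avoid}
There is an absolute constant $C_0$ with the following property. Let $0<\theta\le\frac12$ and $\alpha,\beta\in[0,\theta]$. Let $E$ be a $G_\alpha$-subflow and $F$ a $G_\beta$-subflow on $[0,T]$, with $E_t\subset\overline B_1$ for all $t$. If
\[
\dist(E_0,F_0)\ge C_0(1+T)\,\theta\log(1/\theta),
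\]
then $E\cap F=\emptyset$. In particular, two initially disjoint $G_0$-subflows stay disjoint if one of them is compact.
\end{proposition}

\begin{proof}
Let $\lambda=\theta/6$. There is an absolute constant $C_1$ such that
\begin{equation}\label{gam}
(1+\theta)\lambda^{-\theta}-(1-\theta)\lambda^\theta<\gamma:=C_1\theta\log(1/\theta).
\end{equation}
Take $a=d=\theta$ in Lemma \ref{lem:contact}. If $C_0$ is large enough, then $\delta(0)-\gamma T\ge\theta$. Suppose that $E_t\cap F_t\neq\emptyset$, so that $\delta(t)\le0$, and apply the lemma on $[0,t]$ with $\e=\theta/8$. The choices $(\xi,\zeta)=(1,1)$, $(1,0)$ and $(0,1)$ in \eqref{c2} give
\[
\mu\kappa_1+\kappa_2\ge\theta/2,\qquad\kappa_1\ge-4/\theta,\qquad\kappa_2\ge-2/\theta .
\]
Thus both curvatures are at least $-1/\lambda$, and one of them is at least $\lambda$. It follows that
\[
\mu G_\alpha(\kappa_1)+G_\beta(\kappa_2)\ge(1-\theta)\lambda^\theta-(1+\theta)\lambda^{-\theta}>-\gamma,
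\]
which contradicts \eqref{c1}.

For the last assertion, note that the class of $G_0$-subflows is invariant under dilations of space-time, and let $\theta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By scaling we take $D=1$.

\textbf{Step 1: convergence.} Let $v,w$ be solutions with datum $u_0$ and exponents in $[0,\theta]$, where exponent $0$ refers to a sign flow. Put $\e=C_0(1+T)\theta\log(1/\theta)$. If $c-c'>\omega(\e)$, the subflows $\{v\ge c\}$ and $\{w\le c'\}$ start at distance at least $\e$. One of them has its slices in $B_1$, so they are disjoint up to time $T$. Therefore $|v-w|\le\omega(\e)$ for $t\le T$.

This proves that sign flows are unique. Since $u_\alpha=0$ for $t\ge1$, it also shows that $u_\alpha$ converges uniformly to a function $u$, at the stated rate.

To see that $u$ is a sign flow, note first that (b) follows from \eqref{speed} in the limit. The set $\{u\ge c\}$ is the upper limit of the subflows $\{u_\alpha\ge c-\|u_\alpha-u\|_\infty\}$, and $\liminf G_{\alpha_j}(s_j)\ge G_0(s)$ whenever $\alpha_j\to0$ and $s_j\to s$. Hence (a) follows as in Lemma \ref{lem:thick}(i). The same applies to $-u$.

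\textbf{Step 2: optimality.} Let $u_0$ be the distance from the complement of the half-ball $B_1\cap\{x_N<0\}$. Then $u=(u_0-t)_+$. Indeed, the superlevel sets of this function recede with unit speed. Its sublevel sets advance with unit speed and have convex complements, so their tests have $\kappa\le0$.

Let $x_0=-\frac14e_N$, so that $u_0=-x_N$ on $\overline B_{1/4}(x_0)$. By \eqref{speed} and Young's inequality,
\[
u_\alpha(x,t)\ge u_0(x)-r_\alpha(t)\ge u_0(x)-t-\alpha .
\]
Put $b=\alpha\log(1/\alpha)$ and, on the cylinder $Q=\overline B_{1/4}(x_0)\times[0,\frac1{16}]$, consider
\[
\varphi(x,t)=-x_N-\tfrac b2|x-x_0|^2-\big(1-\tfrac b2\big)t-2\alpha .
\]
Then $\varphi<u_\alpha$ on the parabolic boundary of $Q$. Moreover $\kappa[\varphi]=b/|\nabla\varphi|$, and $b^\alpha=1-b+o(b)$ as $\alpha\to0$. For small $\alpha$ we thus have
\[
\partial_t\varphi+|\nabla\varphi|\,G_\alpha(\kappa[\varphi])\le-1+\tfrac b2+\big(1+\tfrac b4\big)b^\alpha<0\quad\text{in }Q .
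\]
Since $u_\alpha$ is a supersolution, $\varphi\le u_\alpha$ in $Q$. At the point $(x_0,\frac1{16})$ this gives
\[
u_\alpha-u\ge\tfrac1{32}\,\alpha\log(1/\alpha)-2\alpha .\qedhere
\]
\end{proof}

\subsection{Minimizing movements}
The schemes of \cite{BK,DG} minimize the perimeter plus the integral of $G^{-1}(\dist/h)$ over the region swept in one time step. For the sign law this term degenerates into a constraint.

Denote by $\spt A$ the support of the indicator function of a measurable set $A$. Given a bounded set $A_0$ and $h>0$, let $A^h_0=A_0$, and let $A^h_{k+1}$ be any minimizer of the perimeter among the sets $A$ with
\begin{equation}\label{constraint}
\spt A\subset\spt A^h_k+\overline B_h,\qquad\spt A^c\subset\spt(A^h_k)^c+\overline B_h .
\end{equation}
Minimizers exist, because \eqref{constraint} is closed in $L^1$ and is satisfied by small neighbourhoods of $\spt A^h_k$, almost all of which have finite perimeter.

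\begin{theorem}\label{thm:mm}
Let $u$ be the sign flow of $u_0$, let $c>0$, and let $A_0=\{u_0\ge c\}$. For every $t\ge0$, as $h\to0$, the upper limits of $\spt A^h_{\lfloor t/h\rfloor}$ and of $\spt(A^h_{\lfloor t/h\rfloor})^c$ are contained in $\{u(\cdot,t)\ge c\}$ and in $\{u(\cdot,t)\le c\}$, respectively. In particular, $A^h_{\lfloor t/h\rfloor}\to\{u(\cdot,t)\ge c\}$ in $L^1$ whenever $\{u(\cdot,t)=c\}$ is negligible.
\end{theorem}

\begin{proof}
We use the method of relaxed limits \cite{BS}. Let $E$ be the upper limit of the sets $E^h=\bigcup_k\spt A^h_k\times\{kh\}$. By \eqref{constraint}, every point of $E_t$ lies within distance $t-s$ of $E_s$ for $s<t$, and $E_0\subset\spt A_0$. In particular (b) holds.

To check (a), let $\varphi$ have a strict local minimum on $E$ at $(x,t)$, with $t>0$ and $\nabla\varphi(x,t)\ne0$. Along a subsequence, $\varphi$ has minimum points $(x_h,kh)\to(x,t)$ on the intersection of $E^h$ with a fixed neighbourhood of $(x,t)$. Hence
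\begin{equation}\label{disc}
\varphi(y,kh-h)\ge\varphi(x_h,kh)\qquad\text{for all }y\in\spt A^h_{k-1}\cap\overline B_h(x_h).
\end{equation}
Such a point $y$ exists by \eqref{constraint}, and in the limit we get $\partial_t\varphi\le|\nabla\varphi|$. This is (a) when $\kappa[\varphi](x,t)\le0$.

Suppose that $\kappa[\varphi](x,t)>0$. We claim that $\dist(x_h,\spt(A^h_{k-1})^c)\ge h$ for small $h$. If not, let
\[
\psi=\varphi(\cdot,kh)-\varphi(x_h,kh)+|\cdot-x_h|^4,\qquad Z=A^h_k\cap B_\delta(x_h)\cap\{\psi<\sigma\},
\]
with $\delta$ small and $0<\sigma<\delta^4$. Then $Z$ has positive measure and, up to a null set, is compactly contained in $B_\delta(x_h)$. Moreover $A^h_k\setminus Z$ is an admissible competitor. For almost every $\sigma$, the divergence theorem applied to $-\nabla\psi/|\nabla\psi|$ on $Z$ gives
\[
P(A^h_k)-P(A^h_k\setminus Z)\ge(N-1)\int_Z\kappa[\psi]>0,
\]
against minimality. The claim follows, and so $\overline B_h(x_h)\subset\spt A^h_{k-1}$. Choosing $y=x_h-h\nabla\varphi/|\nabla\varphi|$ in \eqref{disc}, we obtain $\partial_t\varphi\le-|\nabla\varphi|$.

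Thus $E$ is a $G_0$-subflow, compact on bounded time intervals. By Proposition \ref{prop:avoid} it does not meet $\{u\le c'\}$ for any $c'<c$. The scheme is symmetric under complementation, so the upper limit of the complements is also a $G_0$-subflow. It does not meet the compact subflows $\{u\ge c'\}$ with $c'>c$.
\end{proof}

\end{document}
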